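# Geodesic vortex detection on moving surfaces: A sharp two-thirds law for the life expectancy of vortices under aperiodic forcing

Claude

*Autonomous unpublished manuscript*

## Abstract

Geodesic vortex detection searches a 2-d flow for closed material curves that stretch uniformly, called $p$-loops. It has been formulated on fixed curved surfaces and used to date the birth and death of stratospheric vortices, but that formulation does not say when such loops exist or how long they last. We answer both questions for a differentially rotating vortex on a curved, possibly moving, surface. The vortex is subject to a spatially smooth perturbation of root-mean-square size $\epsilon$ with arbitrary time dependence. Over any sufficiently long window, of length $T$, a nonfilamenting $p$-loop passes through every point outside a set of area $O(\epsilon^2T^3)$, and through every point if $\epsilon T^2$ is small. A single wave with drifting phase speed shows that both bounds are optimal. The worst-case life expectancy of the vortex is therefore of order $\epsilon^{-2/3}$. We also prove that the truncated wedge of birth-and-death framing is a lower bound on life expectancy, and that $p$-loops flank a shearless jet core up to times of order $\epsilon^{-2/3}$.

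**A vortex is materially coherent when it is bounded by a loop of fluid that does not develop filaments. Kolmogorov–Arnold–Moser (KAM) theory explains why such loops survive periodic or quasiperiodic forcing, but winds and currents are neither. This paper determines how long they survive when nothing is assumed about how the forcing varies in time. A weak disturbance can resonate with any chosen streamline, but it lacks the energy to resonate with all of them at once. Measuring this limitation gives the largest area of a vortex that can lose coherence in a given time. An explicit wave attains that loss, up to a constant factor.**

## 1 Introduction

Haller and Beron-Vera [HB13] defined the boundary of a coherent Lagrangian vortex (CLV) as the outermost of a family of material loops, each of which stretches by a uniform factor $p$ over a window $[t_0,t_0+T]$. Finding these *$p$-loops* is known as *geodesic vortex detection*. Andrade-Canto, Beron-Vera and Bonner [ABB25] extended the method to fixed Riemannian surfaces and showed that it remains objective there.

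They also adapted the birth-and-death framing of [AKB20] to the stratosphere, where motion is 2-d only over a limited horizon $\tau$. The framing records the life expectancy $T_{\exp}(t_0)$, the longest window on which a $p$-loop is found. They anticipated, and observed in the 2002 austral polar vortex, that its graph is a wedge truncated at height $\tau$. The method has since been applied to a wildfire-generated vortex [AB26].

In these studies, existence and lifetime are outcomes of a computation. Here we derive them from bounds on the velocity field.

### 1.1 Persistence of vortex boundaries

#### 1.1.1 Geodesic theory

Index theory gives a necessary condition for a $p$-loop [KHH14, KS20]. The theory of rotated vector fields [Duf53] continues a given loop as $p$ varies [HB13]. Neither produces a first loop or estimates its lifetime. Geodesic barriers have been computed numerically as generalized KAM tori of aperiodically forced systems [HFH13].

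#### 1.1.2 Aperiodic perturbations

KAM theory has been used to explain the resilience of the polar vortex edge, particularly near the shearless core of the polar night jet [Ryp07a, Ryp07b]. This requires quasiperiodic forcing. Extensions of KAM and Nekhoroshev theory to aperiodic forcing assume that the time dependence is slow [FW14a, WM14], decaying [FW14b], or asymptotically quasiperiodic [MW00]. Drivas, Elgindi and Jeong [DEJ24] allow arbitrary time dependence and prove that differential winding persists for all time. Their estimates are averages over particles and do not yield coherent curves.

The exponent $2/3$ is familiar for *random* forcing. It appears in Dupree's resonance-broadening time [Dup66, BE97] and in the Lyapunov exponent of a Hamiltonian system perturbed by white noise [BG02]. What is new here is that it holds for *every* forcing of a given size, and that it governs the existence of closed coherent curves. To our knowledge, no such result was available.

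### 1.2 This paper

The aim of this paper is twofold. First, we prove that $p$-loops exist under arbitrary aperiodic forcing, on surfaces that may themselves move (Theorem 1). Second, we prove that the estimates are optimal (Theorem 2). Table 1 summarizes the outcome.

| Window length, up to constants | Worst-case area without nonfilamenting $p$-loops |
|---|---|
| $1\lesssim T\lesssim\epsilon^{-1/2}$ | none |
| $\epsilon^{-1/2}\lesssim T\lesssim\epsilon^{-2/3}$ | of order $\epsilon^2T^3$ |
| $T\gtrsim\epsilon^{-2/3}$ | the whole sheared ring |

**Table 1.** Loss of coherence under forcing of size $\epsilon$.

Section 2 formulates the detection on moving surfaces and characterizes $p$-loops by a minimax principle. Section 3 proves existence, and Section 4 proves optimality. Section 5 draws consequences for birth-and-death framing and for jets, and Section 6 concludes. Appendices A and B contain two supporting proofs.

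## 2 Geodesic vortex detection on moving surfaces

### 2.1 Preparation

Let $M$ be an oriented surface with Riemannian metrics $g_t$, whose coordinate representation is $G(x,t)$. For a surface moving in space, $g_t$ is the pullback of the Euclidean metric by the embedding at time $t$. The setting of [ABB25] is the case of constant $g_t$.

Let $F^{t_0,t}$ be the flow map of $\dot x=u(x,t)$, and put $t_1=t_0+T$. All fields are smooth in $x$, with spatial derivatives continuous in $t$. No bound on a time derivative is used.

A material line element $r'$ at $r$ stretches by the factor

$$
L_t(r,r')=\frac{\|DF^{t_0,t}(r)\,r'\|_{g_t}}{\|r'\|_{g_{t_0}}},\qquad L:=L_{t_1}. \tag{1}
$$

Thus $L^2$ is the Rayleigh quotient of the Cauchy–Green tensor $(F^{t_0,t_1})^*g_{t_1}$ relative to $g_{t_0}$. Denote its eigenvalues by $\lambda_1\le\lambda_2$ and its $g_{t_0}$-orthonormal eigenvectors by $\nu_1,\nu_2$.

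### 2.2 Coherent Lagrangian vortices on $M$

Where $\lambda_1<p^2<\lambda_2$, the directions with $L=p$ form the two line fields

$$
\ell_p^\pm=\sqrt{\frac{\lambda_2-p^2}{\lambda_2-\lambda_1}}\,\nu_1\pm\sqrt{\frac{p^2-\lambda_1}{\lambda_2-\lambda_1}}\,\nu_2 . \tag{2}
$$

A *$p$-loop* is a simple closed orbit of one of them. These are the curves that the detection algorithms compute. They are characterized by the following principle, proved in Appendix A.

**Proposition 1.**

(a) *Let $\gamma$ be a $p$-loop that winds once around an open annulus $\mathcal A$ in which $\lambda_1<p^2<\lambda_2$. Every regular closed $C^1$ curve in $\mathcal A$ that meets $\gamma$ without being contained in it satisfies $\min L<p<\max L$.*

(b) *Let $\gamma$ be a smooth simple loop, put $p=\max_\gamma L$, and suppose that $\lambda_1<p^2<\lambda_2$ along $\gamma$. If $\gamma$ minimizes $\max L$ among $C^1$-nearby loops through one of its points, then $\gamma$ is a $p$-loop.*

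**Remark 1 (On the averaged action).** In [HB13, ABB25], $p$-loops are introduced as stationary curves of $\oint L\,ds$. Stationary curves do stretch uniformly, but the converse fails. Appendix A shows that a hyperbolic limit cycle of (2) is not stationary in any parameterization. Proposition 1 applies to all $p$-loops.

### 2.3 Objectivity

Under a change of observer $\bar x=\Phi^t(x)$, the metric becomes $\Phi^t_*g_t$ and the flow map becomes $\Phi^t\circ F^{t_0,t}\circ(\Phi^{t_0})^{-1}$. The numerator and denominator of (1) are both unchanged. We may therefore use coordinates that follow a vortex as it drifts, wobbles or elongates. Such motion only makes $G$ depend on time.

## 3 Life expectancy under aperiodic forcing

### 3.1 Velocity field and parameterization

Parameterize a ring around the vortex by $(\theta,y)\in\mathbb T\times J$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $J$ is a bounded open interval. Fix a compact interval $J_0\subset J$, and write the motion as

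$$
\dot\theta=\omega(y,t)+v(\theta,y,t),\qquad \dot y=w(\theta,y,t). \tag{3}
$$

For some $\Lambda\ge1$, assume throughout the ring and the window that

- **(A1)** $\Lambda^{-2}\mathsf I\le G\le\Lambda^2\mathsf I$ and $|\nabla G|\le\Lambda$;
- **(A2)** $\|\omega_y(\cdot,t)\|_{C^2}\le\Lambda$;
- **(A3)** $\omega_y\ge\Lambda^{-1}$.

Here $\|\cdot\|_{C^k}$ is the largest supremum of the spatial partial derivatives of order at most $k$. Negative shear is covered by reversing $y$. The size of the perturbation is

$$
e(t)=\max\{\|v(\cdot,t)\|_{C^5},\|w(\cdot,t)\|_{C^5}\},\qquad
\epsilon^2=\frac1T\int_{t_0}^{t_1}e(t)^2\,dt .
$$

By the Cauchy–Schwarz inequality, $\int e\,dt\le\epsilon T$.

The base flow $\omega$ need not be steady, and the flow need not be incompressible. One example is a flank of a zonal jet on the sphere. Another is a ring of closed streamlines of a steady incompressible vortex with nonzero differential rotation, in action–angle coordinates.

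Below, $C$, $c$ and $T_*$ denote positive constants that depend only on $\Lambda$, $J$ and $J_0$. The value of $C$ may change from line to line.

### 3.2 Existence of $p$-loops

Let $P_t(y_0)$ be the $g_t$-length of the circle $y=y_0$.

**Theorem 1.** *Assume (A1)–(A3) and $T\ge T_*$. There is a set $E\subset J_0$ with*

$$
|E|\le C\epsilon^2T^3,\qquad E=\varnothing\ \text{ if }\ \epsilon T^2\le c, \tag{4}
$$

*such that a $p$-loop $\gamma$ passes through every point $(\theta_0,y_0)$ with $y_0\in J_0\setminus E$. With $\Delta=T^{-1}+\epsilon T$, this loop has the following properties.*

1. *For every $t\in[t_0,t_1]$, the curve $F^{t_0,t}(\gamma)$ is a graph $y=h_t(\theta)$ with $\|h_t-y_0\|_{C^1}\le C\Delta$.*
2. *For every $t\in[t_0,t_1]$, $C^{-1}\le L_t\le C$ along $\gamma$.*
3. *$|p-P_{t_1}(y_0)/P_{t_0}(y_0)|\le C\Delta$.*
4. *$\gamma$ lies in an annulus around $y=y_0$, of width comparable to $T^{-1}$, in which it is the only uniformly stretching loop through $(\theta_0,y_0)$.*

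The estimate (4) has content when $\epsilon^2T^3\lesssim1$, and then $\Delta=O(T^{-1/2})$. If the metric is steady, property 3 gives $p=1+O(T^{-1/2})$, which accounts for the usual practice of searching near $p=1$. Properties 1 and 2 exclude filamentation at intermediate times, on which the definition of a $p$-loop is silent.

The proof has two parts. We first show that a circle carries $p$-loops unless the perturbation resonates with it. We then bound the measure of the resonant circles. Set $t_0=0$.

### 3.3 Following one circle

Let $\bar w(y,t)$ be the $\theta$-average of $w$, and put $\tilde w=w-\bar w$. For $y_0\in J_0$ and small $\epsilon T$, define

$$
\dot Y=\bar w(Y,t),\quad Y(0)=y_0,\qquad
\Omega(t)=\int_0^t\omega(Y(t'),t')\,dt',\qquad
\kappa(t)=\omega_y(Y(t),t).
$$

The accumulated shear and its distribution in time are

$$
B=\int_0^T|\kappa|\,dt,\qquad \sigma(t)=|\kappa(t)|/B .
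$$

Resonance is measured by the first-order transverse displacement

$$
U(\phi,t)=\int_0^t\tilde w\big(\phi+\Omega(t'),Y(t'),t'\big)\,dt',\qquad
\mu(t)=B\,\|U(\cdot,t)\|_{C^2}. \tag{5}
$$

We always have $|Y-y_0|\le\epsilon T$ and $\|U\|_{C^2}\le2\epsilon T$. Finally, put

$$
\mathcal E=\int_0^T(1+\mu)\left[\sigma\mu+\frac{(1+\mu)^2}{B^2}+e\right]dt,\qquad
\delta=\mathcal E+B^{-1}+\epsilon T. \tag{6}
$$

**Lemma 1.** *Assume (A1) and (A2). There is $\delta_0>0$, depending only on $\Lambda$, $J$ and $J_0$, with the following property. If $\kappa$ does not change sign and $\delta\le\delta_0$, then a $p$-loop passes through every point of the circle $y=y_0$. It satisfies properties 1–4 with $B^{-1}$ in place of $T^{-1}$.*

*Proof.* We may assume $\kappa\ge0$. Set $Q=3\Lambda^4$ and $R=2\pi Q+1$.

*Step 1: the flow is close to a unit twist.* Introduce coordinates $(\phi,\zeta)$ by

$$
\theta=\phi+\Omega(t),\qquad y=Y(t)+\xi,\qquad \xi=\zeta/B+U(\phi,t). \tag{7}
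$$

At $t=0$ they reduce to $\phi=\theta$ and $\zeta=B(y-y_0)$. For small $\delta_0$, the strip $|\zeta|\le R+1$ lies in the ring at all times. Since $\dot Y+U_t=w(\theta,Y,t)$, equations (3) become

$$
\dot\phi=\sigma\zeta+a,\qquad \dot\zeta=b,
$$

where

$$
\begin{aligned}
a&=\kappa U+\big[\omega(Y+\xi,t)-\omega(Y,t)-\kappa\xi\big]+v,\\
b&=B\big[w(\theta,Y+\xi,t)-w(\theta,Y,t)\big]-BU_\phi\,(\sigma\zeta+a).
\end{aligned}
$$

We estimate these in the $C^1$ norm with respect to $(\phi,\zeta)$ on the strip. There $\|\xi\|_{C^1}\le\min\{1,C(1+\mu)/B\}$. The three terms of $a$ are bounded by $\sigma\mu$, $C(1+\mu)^2B^{-2}$ and $Ce$, respectively.

The first bracket in $b$ equals $\xi\int_0^1w_y(\theta,Y+z\xi,t)\,dz$, so the first term of $b$ is bounded by $Ce(1+\mu)$. The second term is bounded by $C\mu(\sigma+\|a\|_{C^1})$. Hence

$$
\int_0^T\big(\|a\|_{C^1}+\|b\|_{C^1}\big)\,dt\le C\mathcal E .
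$$

For small $\delta_0$, trajectories that start in $|\zeta|\le R$ therefore remain in the strip. Since $\int_0^T\sigma\,dt=1$, Grönwall's inequality applied to the variational equation gives

$$
\frac{\partial(\phi_t,\zeta_t)}{\partial(\phi_0,\zeta_0)}
=\begin{pmatrix}1&\beta(t)\\0&1\end{pmatrix}+O(\mathcal E),\qquad
\beta(t)=\int_0^t\sigma\,dt'\in[0,1]. \tag{8}
$$

*Step 2: stretching is controlled by slope.* Consider an initial line element $(d\phi,d\zeta)=(1,q)$ with $-1\le q\le Q$. By (7) and (8), its components at time $t$ are

$$
d\theta=1+\beta(t)q+O(\delta),\qquad dy=O(B^{-1}+\epsilon T). \tag{9}
$$

At $t=T$ this yields

$$
L=\rho\,(1+q)+O(\delta),\qquad
\rho(x)=\sqrt{\frac{G_{11}(F^{0,T}(x),T)}{G_{11}(x,0)}}\in[\Lambda^{-2},\Lambda^2]. \tag{10}
$$

Let $p_-=\tfrac12\Lambda^{-2}$ and $p_+=2\Lambda^2$. For small $\delta_0$, (10) gives $L<p_-$ at $q=-1$ and $L>p_+$ at $q=Q$. In particular, $\lambda_1<p^2<\lambda_2$ throughout $|\zeta|\le R$ for all $p\in[p_-,p_+]$.

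After clearing the denominator, $L^2=p^2$ is a polynomial equation in $q$ of degree at most two. The polynomial has opposite signs at $-1$ and $Q$, so it has exactly one root between them, and that root is simple. The root is thus a smooth function $q=f(\phi,\zeta,p)$, and (10) gives

$$
1+f=p/\rho+O(\delta). \tag{11}
$$

Consequently $f<0$ everywhere when $p=p_-$, and $f>0$ everywhere when $p=p_+$.

*Step 3: closing the curve.* Solve $d\zeta/d\phi=f(\phi,\zeta,p)$ with $\zeta(\theta_0)=0$. Since $|f|\le Q$, the solution stays in $|\zeta|\le2\pi Q<R$ for one full turn. The value $\zeta(\theta_0+2\pi)$ is continuous in $p$, negative at $p_-$ and positive at $p_+$. It therefore vanishes for some $p$. The corresponding solution is periodic, and its graph $\gamma$ is a $p$-loop.

*Step 4: the four properties.* Along $\gamma$, (11) gives $1+q\ge\tfrac14\Lambda^{-4}$. Since $1+\beta q\ge\min\{1,1+q\}$, the component $d\theta$ in (9) lies between two positive constants at all times. Together with (7), (9) and (A1), this proves properties 1 and 2.

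The factor $p$ is the ratio of the final length of $\gamma$ to its initial length. Property 3 therefore follows from property 1 and (A1). Property 4 is Proposition 1(a) applied to the annulus $|\zeta|<R$. ∎

### 3.4 Counting the resonant circles

The trivial bound on $U$ is of order $\epsilon T$. On average over circles it improves to $\epsilon T^{1/2}$, however the perturbation depends on time.

**Lemma 2.** *Assume (A2) and (A3), and let $\epsilon T$ be sufficiently small. Then for every $t\in[0,T]$,*

$$
\int_{J_0}\|U(\cdot,t)\|_{C^2}^2\,dy_0\le C\epsilon^2T .
$$

For a steady base flow this is essentially Plancherel's theorem, because different circles sample different frequencies of the forcing. The general case is proved in Appendix B by Hörmander's method for oscillatory integrals [Hör73]. Averaging over a frequency in this way is a familiar device in the spectral theory of slowly decaying potentials [CK98].

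*Proof of Theorem 1.* Take $T_*\ge1$ and $c\le1$. If $\epsilon^2T^3>1$, then $\epsilon T^2>1$, and we may take $E=J_0$. Assume therefore that $\epsilon T\le T^{-1/2}$, which is small when $T_*$ is large.

By (A2) and (A3),

$$
T/\Lambda\le B\le\Lambda T,\qquad \sigma\le\Lambda^2/T,\qquad \mu\le2\Lambda\epsilon T^2\le2\Lambda T^{1/2}.
$$

Define $N(y_0)\ge0$ by $N^2=T^{-1}\int_0^T\mu^2\,dt$. The three contributions to $\mathcal E$ in (6) are at most

$$
C(N+N^2),\qquad CT^{-1/2}(1+N^2),\qquad \epsilon T(1+N).
$$

Thus $\delta\le C(N+T^{-1/2})$ whenever $N\le1$. Choose $N_0\le1$ and $T_*$ so that $\delta\le\delta_0$ whenever $N\le N_0$ and $T\ge T_*$. Lemma 1 then applies to every $y_0$ outside

$$
E=\{y_0\in J_0:N(y_0)>N_0\}.
$$

Lemma 2 and $B\le\Lambda T$ give $\int_{J_0}N^2\,dy_0\le C\epsilon^2T^3$. Chebyshev's inequality now yields $|E|\le C\epsilon^2T^3$. Finally, $N\le2\Lambda\epsilon T^2$, so $E$ is empty when $\epsilon T^2\le N_0/(2\Lambda)$. ∎

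## 4 Death by a drifting wave

To show that (4) is optimal, we perturb Couette flow on $\mathbb T\times\mathbb R$ by one wave whose phase speed changes at a constant rate:

$$
\dot\theta=y,\qquad
\dot y=\epsilon\sin\!\big(\theta-y_ct-\tfrac12\alpha t^2\big),\qquad
-\tfrac T2\le t\le\tfrac T2 . \tag{12}
$$

This flow is incompressible, satisfies (A2) and (A3), and has $e(t)\equiv\epsilon$. The critical level $y=y_c+\alpha t$ sweeps across a band, and each particle in the band receives one kick as the level passes. Passage through resonance is a classical mechanism [Chi69]. We need its effect on *all* loops at once.

**Theorem 2.** *For every $K\ge2\pi$ there is $A=A(K)$ with the following property. Let $\epsilon T^2\ge A$ and $\alpha=(\epsilon T/2K)^2$. Consider any $C^1$ material loop of (12) that winds once around the cylinder and initially meets the band*

$$
|y-y_c|\le\frac{\epsilon^2T^3}{32K^2}. \tag{13}
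$$

*Then $\oint|d\theta|>K$ along the loop at the initial time or at the final time.*

The loops of Theorem 1 are graphs, so they have $\oint|d\theta|=2\pi$. Take $K=2\pi$ and let $y_c$ be the midpoint of $J_0$. Then any set $E$ for which Theorem 1 holds must satisfy

$$
|E|\ge\min\Big\{|J_0|,\ \frac{\epsilon^2T^3}{64\pi^2}\Big\}\qquad\text{whenever }\epsilon T^2\ge A .
$$

Both assertions in (4) are therefore optimal up to constants.

Moreover, for any $K$, the band (13) covers the whole ring once $T$ is a sufficiently large multiple of $\epsilon^{-2/3}$ and $\epsilon$ is small. In any metric satisfying (A1), every encircling loop that stays in the ring is then longer than $K/\Lambda$ at one end of the window. This defeats every notion of coherence that requires a boundary of bounded length.

*Proof.* A Galilean transformation reduces the problem to $y_c=0$. Put

$$
s=\sqrt\alpha\,t,\qquad S=\frac{\sqrt\alpha\,T}{2}=\frac{\epsilon T^2}{4K},\qquad \eta=\frac\epsilon\alpha=\frac KS .
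$$

With primes denoting $d/ds$, (12) reads $\theta''=\eta\sin(\theta-s^2/2)$ on $[-S,S]$. The band (13) becomes $|\theta'(-S)|\le S/4$. We fix $K$ and let $S\to\infty$, so that we may assume $\eta\le\tfrac12$. All $o(1)$ terms below are uniform over the trajectories considered.

*Step 1: one trajectory.* Lift $\theta$ to $\mathbb R$ and extend the trajectory to all $s$. The phase $\chi=\theta-s^2/2$ satisfies $\chi''=-1+\eta\sin\chi\le-\tfrac12$. It thus has a unique maximum $\psi=\chi(s_*)$. Both $s_*$ and $\psi$ depend continuously on the trajectory. Adding $2\pi$ to $\theta$ adds $2\pi$ to $\psi$ and leaves $s_*$ fixed.

By reversibility, $\chi(s)=\psi-X(|s-s_*|)$, where

$$
X''=1-\eta\sin(\psi-X),\qquad X(0)=X'(0)=0 .
$$

Define $I(z)=\int_0^z\sin(\psi-X(z'))\,dz'$. Since $\theta'(s_*)=s_*$,

$$
\begin{aligned}
\theta'(s)&=s_*+\eta\,\operatorname{sgn}(s-s_*)\,I(|s-s_*|),\\
\theta(s)&=\psi-\tfrac12s_*^2+s_*s+\eta\int_0^{|s-s_*|}I(z)\,dz .
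\end{aligned} \tag{14}
$$

We have $X''>0$ and $X'(z)\ge z/2$. One integration by parts gives

$$
|I(z_2)-I(z_1)|\le \frac{2}{X'(z_1)}\le\frac4{z_1}\qquad(0<z_1<z_2).
$$

Taking $z_1=2$ shows that $|I|\le4$. Also, $X(z)\to z^2/2$ as $\eta\to0$, uniformly in $\psi$ and for $z$ in bounded sets. The tail bound then shows that, as $z\to\infty$ and $\eta\to0$, $I(z)$ converges uniformly in $\psi$ to the Fresnel integral

$$
I_0(\psi)=\int_0^\infty\sin(\psi-z^2/2)\,dz=\sqrt{\pi/2}\,\sin(\psi-\pi/4).
$$

Write $\theta_\pm=\theta(\pm S)$ and $r=s_*/S$. Using $\eta S=K$, we obtain from (14)

$$
|\theta'(s)-s_*|\le4\eta,\qquad |\theta_+-\theta_--2Ss_*|\le8K. \tag{15}
$$

If $|r|\le\tfrac12$, we also obtain

$$
\theta_\pm=\psi-\tfrac12s_*^2\pm Ss_*+K(1\mp r)\,I_0(\psi)+o(1). \tag{16}
$$

*Step 2: a loop of trajectories.* Suppose that a loop meets the band and that both $\theta_+$ and $\theta_-$ have total variation at most $K$ over one circuit. Let $s_0$ be the value of $s_*$ at a point of the loop in the band, and put $r_0=s_0/S$.

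By (15), $|s_0|\le S/4+4\eta$, and $|s_*-s_0|\le9K/S$ along the entire loop. Hence (16) holds everywhere on the loop when $S$ is large. Consider

$$
\Sigma=(1+r_0)\,\theta_++(1-r_0)\,\theta_- .
$$

The weights are positive and sum to 2, so $\Sigma$ has total variation at most $2K$ over one circuit. On the other hand, (16) gives

$$
\begin{aligned}
\Sigma&=2\psi+s_0^2-(s_*-s_0)^2+2K(1-r_0r)\,I_0(\psi)+o(1)\\
&=2\psi+s_0^2+2K(1-r_0^2)\,I_0(\psi)+o(1).
\end{aligned}
$$

With a suitable orientation, $\psi$ increases by $2\pi$ over each circuit of the lifted loop. There is thus an arc, shorter than one circuit, that runs from $\psi=-\pi/4$ to $\psi=3\pi/4$. Along this arc $I_0$ increases by more than 2. Since $1-r_0^2\ge\tfrac34$, $\Sigma$ increases by at least $2\pi+3K-o(1)$. This exceeds $2K$ for large $S$, a contradiction. ∎

## 5 Birth-and-death framing and jet cores

### 5.1 The truncated wedge

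Let $T_{\exp}(t_0)$ be the supremum of the $T\le\tau$ for which a $p$-loop exists on $[t_0,t_0+T]$.

**Corollary 1.** *There is $c>0$ with the following property. Suppose that (A1)–(A3) hold on $[t_b,t_d]$, and that $\tau^2\int_{\mathcal I} e^2\,dt\le c$ for every subinterval $\mathcal I$ of length at most $\tau$. Then for $t_0\in[t_b,t_d]$,*

$$
T_{\exp}(t_0)\ge\min\{\tau,\ t_d-t_0\}
$$

*whenever the right-hand side is at least $T_*$.*

*Proof.* On any window in $[t_b,t_d]$ with $T_*\le T\le\tau$, we have $\epsilon^2T^3=T^2\int e^2\,dt\le c$. For small $c$, Theorem 1 gives $|E|<|J_0|$, so a $p$-loop exists. ∎

The same holds in backward time, because the image of a $p$-loop is a $1/p$-loop of the inverse map. The truncated wedge anticipated in [ABB25] is thus a rigorous lower bound. While (A1)–(A3) hold and $\tau\ge T_*$, the life expectancy can leave its plateau only if the root-mean-square forcing exceeds a constant times $\tau^{-3/2}$.

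### 5.2 Shearless cores

Assumption (A3) fails at the core of a jet. Lemma 1 still applies nearby, and no circles need to be discarded.

**Corollary 2.** *Assume (A1) and (A2). Suppose that $\omega_y(y_c,t)=0$ for some fixed $y_c$ interior to $J_0$, and that $|\omega_{yy}|\ge\Lambda^{-1}$. There are positive constants $D$, $c$ and $T_*$, now also depending on $y_c$, with the following property. If $T_*\le T\le c\,\epsilon^{-2/3}$, then $p$-loops pass through every point of the two circles $y=y_c\pm DT^{-1/2}$. They satisfy properties 1–3 with $\Delta=T^{-1/2}$.*

*Proof.* Put $m=\epsilon T^{3/2}\le c^{3/2}$. Then $|Y-y_0|\le mT^{-1/2}$. If $m\le D/2$, then $\kappa$ keeps its sign and

$$
\frac{D}{2\Lambda}\,T^{1/2}\le B\le2D\Lambda\,T^{1/2},\qquad \mu\le2B\epsilon T\le4D\Lambda m .
$$

If also $4D\Lambda m\le1$, then (6) gives

$$
\mathcal E\le8D\Lambda m+32\Lambda^2D^{-2}+2mT^{-1/2}.
$$

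Choose $D$ large, then $c$ small, then $T_*$ large, and apply Lemma 1. ∎

A belt of width $O(T^{-1/2})$ around the core thus retains coherent loops up to times of order $\epsilon^{-2/3}$. By Theorem 2, a belt of the same width in uniform shear can lose all of them once $\epsilon^2T^3\gg T^{-1/2}$, that is, once $T\gg\epsilon^{-4/7}$. Since $4/7<2/3$, the core is the more robust location. This is an aperiodic, finite-time counterpart of the strong KAM stability of [Ryp07b].

## 6 Summary

We have supplied geodesic vortex detection with a sharp existence theory for weakly forced vortices on fixed or moving curved surfaces. Forcing of size $\epsilon$, whatever its time dependence, can deprive an area of at most order $\epsilon^2T^3$ of its nonfilamenting $p$-loops. A drifting wave attains this bound. In the worst case, coherence is first lost somewhere at times of order $\epsilon^{-1/2}$, and lost throughout the ring at times of order $\epsilon^{-2/3}$.

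The results are kinematic and perturbative. They require the forcing to be small together with five spatial derivatives, and the constants have not been evaluated. They therefore describe the quiet phase of a polar vortex and make no quantitative claim about a sudden warming. Theorem 2 excludes short encircling loops, but not long, folded $p$-loops. We do not claim that the time scale in Corollary 2 is optimal.

## Appendix A. Additional details regarding $p$-loops

*Proof of Proposition 1(a).* The argument is of the kind used for causal curves near a closed null geodesic in Lorentzian geometry; see, e.g., [Min16].

The tangent of $\gamma$ has nonzero components along both $\nu_1$ and $\nu_2$. It therefore orients both eigendirections along $\gamma$. Since $\gamma$ generates the fundamental group of $\mathcal A$, these orientations extend over $\mathcal A$. Thus $\ell^\pm:=\ell_p^\pm$ are linearly independent vector fields on $\mathcal A$, and we may assume that $\gamma$ is tangent to $\ell^+$.

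The quadratic form $(F^{t_0,t_1})^*g_{t_1}-p^2g_{t_0}$ vanishes on $\ell^+$ and on $\ell^-$, and its bilinear value on the pair $(\ell^+,\ell^-)$ is negative. For a nonzero vector $Z_+\ell^++Z_-\ell^-$, the sign of $L-p$ is therefore that of $-Z_+Z_-$.

Suppose that a regular closed curve has $L\le p$ everywhere, or $L\ge p$ everywhere. Its tangent lies in one of two opposite closed quadrants, which meet only at the origin. By continuity, we can orient the curve so that $Z_-\ge0$ throughout.

Let $d$ be the signed distance from $\gamma$, with its sign chosen so that $\ell^-d>0$ near $\gamma$. Since $\ell^+d=0$ on $\gamma$, we have $d'\ge-\mathrm{const}\,|d|$ along the curve whenever it is near $\gamma$. By Grönwall's inequality, the curve cannot pass from $d>0$ to $d=0$, nor from $d=0$ to $d<0$. A closed curve that meets $\gamma$ and leaves it must do one of these, because $\gamma$ separates $\mathcal A$. ∎

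*Proof of Proposition 1(b).* Displace $\gamma(s)$ normally by $\varepsilon h(s)$. Then $L$ changes by

$$
\varepsilon\,(a_1h'+a_0h)+O(\varepsilon^2), \tag{17}
$$

with smooth periodic coefficients $a_0$ and $a_1$. As a function of direction, $L$ is critical only along the eigenvectors. Hence $a_1\ne0$ wherever $L=p$.

Suppose that $L\not\equiv p$. The set $\{L=p\}$ is then covered by the interiors of finitely many disjoint closed proper arcs on which $a_1\neq0$. Solve $a_1h'+a_0h=-1$ on each arc, taking $h=0$ at the prescribed point if it lies on that arc. Extend $h$ to a smooth periodic function that vanishes at the prescribed point. For small $\varepsilon>0$ the displaced loop has $\max L<p$, contrary to minimality. ∎

*Justification of Remark 1.* Along a $p$-loop, (17) shows that the first variation of $\oint L\,ds$ is $\oint(a_0-a_1')h\,ds$. Stationarity therefore requires $a_0=a_1'$. The linearization of (2) about the loop is $a_1h'+a_0h=0$, whose Floquet multiplier is $\exp(-\oint a_0/a_1\,ds)$. If $a_0=a_1'$, this multiplier equals one. Since the multiplier does not depend on the parameterization, a hyperbolic limit cycle is never stationary.

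## Appendix B. Proof of the resonance estimate (Lemma 2)

We now display the dependence on $y_0$. Choose a smooth cutoff $\varrho\ge0$ that equals 1 on $J_0$ and has compact support in $J$. For small $\epsilon T$, the function $Y(y_0,t)$ is defined on the support of $\varrho$. Differentiating its equation and applying Grönwall's inequality gives

$$
\|Y(\cdot,t)-\mathrm{id}\|_{C^3}\le C\epsilon T .
$$

In particular, $\partial Y/\partial y_0\ge\tfrac12$.

Expand $\tilde w=\sum_{k\ne0}w_k(y,t)\,\mathrm e^{ik\theta}$, and put $W_k(y_0,t)=w_k(Y(y_0,t),t)$. Three integrations by parts in $\theta$ give

$$
\|W_k(\cdot,t)\|_{C^2}\le C\,e(t)\,|k|^{-3}.
$$

The Fourier coefficients of $U$ are

$$
U_k(y_0,t)=\int_0^t\mathrm e^{ik\Omega(y_0,t')}\,W_k(y_0,t')\,dt' .
$$

Consequently $\int\varrho\,|U_k|^2\,dy_0=\int_0^t\!\int_0^t\mathcal K(t',t'')\,dt'\,dt''$, where

$$
\mathcal K(t',t'')=\int\varrho(y_0)\,\mathrm e^{ik(t'-t'')\Xi(y_0)}\,W_k(y_0,t')\,\overline{W_k(y_0,t'')}\,dy_0 .
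$$

Here $\Xi(y_0)$ is the time average of $\omega(Y(y_0,\cdot),\cdot)$ between $t'$ and $t''$. By (A2) and (A3), $\Xi'\ge1/(2\Lambda)$ and $\|\Xi'\|_{C^2}\le C$, uniformly in $t'$ and $t''$. Integrating by parts twice in $y_0$, and using the trivial bound when $|k(t'-t'')|\le1$, we find

$$
|\mathcal K(t',t'')|\le C\,k^{-6}\,e(t')\,e(t'')\,\min\{1,\ |k(t'-t'')|^{-2}\}.
$$

The last factor has integral $4/|k|$ with respect to either time. Since $2e(t')e(t'')\le e(t')^2+e(t'')^2$, it follows that

$$
\int_{J_0}|U_k|^2\,dy_0\le C|k|^{-7}\int_0^Te^2\,dt=C|k|^{-7}\epsilon^2T .
$$

Finally, $\|U(\cdot,t)\|_{C^2}\le\sum_{k\ne0}k^2|U_k|$, and Minkowski's inequality gives

$$
\Big(\int_{J_0}\|U(\cdot,t)\|_{C^2}^2\,dy_0\Big)^{1/2}
\le C\epsilon T^{1/2}\sum_{k\ne0}|k|^{-3/2}\le C\epsilon T^{1/2}. \qquad ∎
$$

## Data Availability

This work uses no data and no numerical computation.
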